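# Prediction as Order: A Susceptibility Law for Collective Predictive Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** When must a variable that helps atoms predict their spins be an order parameter? Hashimoto and Taniguchi found numerically that collective predictive coding (CPC) recovers the order parameters of three spin systems, and left open the general relation between prediction and order. We determine this relation for their model. For any distribution of $N$ spins with nondegenerate one-site marginals, the optimal log-likelihood gain equals the susceptibility $\chi$ up to constants and logarithms, and the logarithm in our upper bound is necessary. The gain is therefore extensive if and only if there is long-range order. When the order has finitely many components, every nearly optimal model reconstructs it. This gives exact prediction gains for Ising models in all dimensions $d\ge2$, for competing stripes at low temperature, and for the Sherrington–Kirkpatrick spin glass. In these systems, one epoch of nearest-neighbor communication from small random weights reaches the global optimum to leading order. The four-neighbor naming game, by contrast, has a spurious learning threshold at mean square magnetization $1/5$.

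## 1. The problem of prediction and order

An order parameter is usually chosen by a physicist who knows the Hamiltonian. Hashimoto and Taniguchi [1] proposed that the atoms could choose it themselves. In their Atom-as-an-Agent construction, which is based on collective predictive coding (CPC) [2], every site predicts its spin from a shared variable and learns how to do so from snapshots. In their simulations the shared variable turned out to be the magnetization, a pair of stripe amplitudes, or the replica overlap.

It is not evident why this should happen. The CPC model treats the spins as independent once the shared variable is given, which is false for a lattice magnet. Its free energy is not convex. Its weights are unbounded, so it might profit from rare local patterns unrelated to any order. Ref. [1] lists the general relation of predictive usefulness to thermodynamic order and phase transitions as an open problem.

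In this article we show that one quantity controls the relation. Let $\chi$ be the largest eigenvalue of the spin covariance matrix, and let $g_K$ be the best prediction gain per site with a $K$-component shared variable. For Ising spins we prove

$$
\frac{\chi}{2}-\frac12\log N-\frac52\;\le\;Ng_K\;\le\;CK^2\chi\log\Big(e+\frac N\chi\Big).\tag{1}
$$

No lattice, Hamiltonian or symmetry is assumed. An eigenvalue of order $N$ is the usual criterion for long-range order, in the spirit of Penrose and Onsager [4]. Thus the gain per site survives the thermodynamic limit exactly when there is long-range order.

We proceed in three stages. After fixing the model in Sec. 2, we prove Eq. (1) in Sec. 3. In Sec. 4 we identify what the shared variable represents, and turn the three examples of Ref. [1] into theorems about the thermodynamic limit. In Sec. 5 we ask whether communicating atoms actually find the optimum. Sec. 6 compares the results with earlier work. All results are analytic.

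## 2. Collective predictive coding

### 2.1 Local observations and the model

Site $i=1,\dots,N$ observes a letter $s_i$ from an alphabet of size $Q$. The configuration $S=(s_i)$ has an arbitrary distribution $P$, which may pool several temperatures or be the empirical distribution of a data set.

Put $r=Q-1$. We encode a letter by $\phi(u)\in\mathbb R^r$, whose components form, together with the constant $1$, an orthonormal basis for the uniform distribution. Then $|\phi(u)|^2=r$, and the distribution in which $\phi$ has mean $\mu$ is

$$
p(u)=\frac{1+\mu\cdot\phi(u)}{Q}.\tag{2}
$$

For an Ising spin, $\phi(s)=s$. For a pair of replica spins, $\phi(u,v)=(u,v,uv)$. We write $x_i=\phi(s_i)$ and $x=(x_i)\in\mathbb R^{rN}$.

A local field $f_i\in\mathbb R^r$ defines the prediction

$$
p_{f_i}(u)=e^{f_i\cdot\phi(u)-\psi(f_i)},\qquad \psi(f_i)=\log\sum_u e^{f_i\cdot\phi(u)}.\tag{3}
$$

Its mean is $\nabla\psi(f_i)=f_i+O(|f_i|^2)$, and $0\preceq\nabla^2\psi\preceq rI$. With $\Psi(f)=\sum_i\psi(f_i)$, the model of Ref. [1] is

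$$
p_\theta(S)=\int dw\,p_0(w)\,e^{-\ell(S,\,b+Ww)},\qquad \ell(S,f)=\Psi(f)-f\cdot x\ \ge 0.\tag{4}
$$

Here $p_0$ is the standard Gaussian on $\mathbb R^K$ and $\theta=(b,W)$. Site $i$ owns the vector $b_i$ and the $r\times K$ block $W_i$. We place no restriction on their size.

Below, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. The positive constants $c,C$ do not depend on $N$.

### 2.2 Variational bounds

The variational principle of CPC reads

$$
-\log p_\theta(S)=\min_q\big[D_{\rm KL}(q\Vert p_0)+\mathbb E_q\,\ell(S,b+Ww)\big].\tag{5}
$$

The minimizer is the posterior $q_S$. Its mean $\widehat w(S)$ is the *collective predictive order* of Ref. [1]. Convexity of $\ell$ gives

$$
\ell(S,b+W\widehat w)\le\mathbb E_{q_S}\ell(S,b+Ww)\le-\log p_\theta(S).\tag{6}
$$

For the opposite direction, take a Gaussian $q$ with any mean $t$ and with variance $(1+r\|W\|_F^2)^{-1}$ per component. The Hessian bound gives

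$$
-\log p_\theta(S)\le\ell(S,b+Wt)+\frac{|t|^2+1}{2}+\frac K2\log\big(1+r\|W\|_F^2\big).\tag{7}
$$

### 2.3 Prediction gain

Define

$$
\mathcal L(\theta)=-\frac1N\mathbb E\log p_\theta(S),\qquad \mathcal L_K=\inf_\theta\mathcal L(\theta),\qquad g_K=\mathcal L_0-\mathcal L_K.\tag{8}
$$

The value $\mathcal L_0$ is the mean one-site entropy. Appending a zero column to $W$ shows that $g_K$ is nondecreasing in $K$.

The masked test of Ref. [1] reveals a random set $O$ of $n$ sites and predicts a further random site. Let $\Delta_n$ be its log-likelihood gain over the one-site marginal. If $F_n$ is the average of $-\log p_\theta(S_O)$ over $S$ and $|O|=n$, the chain rule gives

$$
\Delta_n=\mathcal L_0-(F_{n+1}-F_n),\qquad \frac1N\sum_{n=0}^{N-1}\Delta_n=\mathcal L_0-\mathcal L(\theta).\tag{9}
$$

So $g_K$ is also the best masked gain, averaged over the number of revealed sites.

## 3. Prediction and susceptibility

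Let $\Gamma$ be the covariance matrix of $x$, and call $\chi=\|\Gamma\|$ the susceptibility. Put $\omega(\chi)=\chi\log(e+N/\chi)$. This function is increasing, and it is $o(N)$ whenever $\chi=o(N)$.

**Theorem 1.** *Suppose that $P(s_i=u)\ge\alpha>0$ for all $i$ and $u$. There is $C=C(Q,\alpha)$ such that, for all $N$ and all $K\ge1$,*

$$
\frac{\chi}{2r}-\frac12\log N-\frac r2-2\;\le\;Ng_K\;\le\;CK^2\omega(\chi).\tag{10}
$$

*In particular, for fixed $K$, $g_K\to0$ if and only if $\chi/N\to0$.*

The hypothesis holds for every Gibbs state with uniformly summable interactions at a fixed positive temperature.

### 3.1 The gain from one more component

The lower bound follows from a statement about any model.

**Lemma 1.** *For $\theta$ with $K\ge0$ components, let $R=x-\mathbb E_{q_S}\nabla\Psi(b+Ww)$ be the prediction error. Then*

$$
N\mathcal L_{K+1}\le N\mathcal L(\theta)-\frac{\|\mathbb E RR^{\mathsf T}\|}{2r}+\frac12\log N+\frac r2+2.\tag{11}
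$$

*Proof.* Let $v$ be a unit top eigenvector of $\mathbb ERR^{\mathsf T}$, and append the column $\sqrt N v$ to $W$. In Eq. (5), use the product of $q_S$ with a Gaussian of variance $1/N$ and mean $t=v\cdot R/(r\sqrt N)$. By the Hessian bound, the expected loss changes by at most

$$
-\sqrt N\,t\,v\cdot R+\frac r2(Nt^2+1)=-\frac{(v\cdot R)^2}{2r}+\frac r2 .
$$

Since $|t|\le2$, the divergence grows by at most $2+\frac12\log N$. Now average over $S$. ∎

For the independent-site model with the true marginals, $\mathbb ERR^{\mathsf T}=\Gamma$. This proves the lower bound in Eq. (10).

Lemma 1 also justifies adding components until the free energy stops falling. Since $0\le\mathcal L_K\le\log Q$, for every $K_0$ there is $K<K_0$ with $\mathcal L_K-\mathcal L_{K+1}\le(\log Q)/K_0$. At that dimension, every model with $\mathcal L(\theta)=\mathcal L_K+o(1)$ has

$$
\|\mathbb ERR^{\mathsf T}\|/N\le (2r\log Q)/K_0+o(1).
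$$

Thus, in any spin system, a number of components independent of $N$ leaves arbitrarily little long-range order unexplained. This is an increment argument of the kind used by Frieze and Kannan [5].

### 3.2 What a shared variable cannot gain

For the upper bound we must control all fields $b+Ww$, including those that are very large on a few sites. We first isolate these sites. The next lemma is a block version of the reweighting lemma of Cohen et al. [6], and we give a variational proof.

**Lemma 2.** *Let $V\subset\mathbb R^{rN}$ be a subspace of dimension at most $k$, and let $t>0$. There are site weights $D_i\in[0,1]$, forming a diagonal matrix $D$, and a symmetric matrix $0\preceq\Pi\preceq I$ such that:*

- *$\Pi Df=Df$ for all $f\in V$;*
- *$\operatorname{tr}\Pi\le k$, and each diagonal site block has $\operatorname{tr}\Pi_{ii}\le1/t$;*
- *$D_i=1$ for all but at most $kt$ sites.*

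*Proof.* Let the $k$ columns of $A$ span $V$. For $\epsilon>0$ and $y\in[0,\infty)^N$, set

$$
D_i=e^{-y_i/2},\qquad G=\epsilon I+A^{\mathsf T}D^2A,\qquad \Pi=DAG^{-1}A^{\mathsf T}D .
$$

Then $0\preceq\Pi\preceq I$ and $\operatorname{tr}\Pi\le k$. The function $\log\det G+t^{-1}\sum_iy_i$ tends to infinity with $|y|$, so it has a minimizer. Its derivative in $y_i$ is $1/t-\operatorname{tr}\Pi_{ii}$. At the minimizer, therefore, $\operatorname{tr}\Pi_{ii}\le1/t$, with equality whenever $y_i>0$. There are at most $kt$ such sites.

The matrix $(I-\Pi)DA=\epsilon DAG^{-1}$ has singular values $\epsilon s/(s^2+\epsilon)\le\sqrt\epsilon/2$, where $s$ runs over those of $DA$. A subsequential limit of $(D,\Pi)$ as $\epsilon\to0$ has all the stated properties. ∎

We now compare every field in $V$ with a reference field. The reference may be random, which will be needed in Sec. 4.

**Lemma 3.** *Let $V$ be a fixed subspace of dimension at most $k$, with $k\ge1$. Let $f^0\in V$ be jointly distributed with $S$, with $p_{f_i^0}(u)\ge\alpha$ for all $i,u$. Put $\mu=\nabla\Psi(f^0)$, $Z=x-\mu$ and $\chi'=\|\mathbb EZZ^{\mathsf T}\|$. Then*

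$$
\mathbb E\,\sup_{f\in V}\Big[\ell(S,f^0)-\ell(S,f)+\frac{|\nabla\Psi(f)-\mu|^2}{4r}\Big]\le C(Q,\alpha)\,k^2\omega(\chi').\tag{12}
$$

*Proof.* Call the supremum $Y$. Fix $t>0$ and take $D,\Pi$ from Lemma 2. Since $\mathbb EZ^{\mathsf T}\Pi Z\le k\chi'$, the event $Z^{\mathsf T}\Pi Z\le\alpha^2t$ fails with probability at most $k\chi'/(\alpha^2t)$. We work on this event.

The Cauchy–Schwarz inequality for the form $\Pi$ gives

$$
|(\Pi Z)_i|^2\le\operatorname{tr}\Pi_{ii}\;Z^{\mathsf T}\Pi Z\le\alpha^2 .
$$

By Eq. (2), $\mu_i+(\Pi Z)_i$ is then the mean of a probability distribution. Hence the convex combination

$$
\mu_i'=(1-D_i)\,x_i+D_i\big(\mu_i+(\Pi Z)_i\big)\tag{13}
$$

is the mean of a distribution $p_i'$.

The profile $\mu'$ has two properties. First, it is close to $\mu$. Using $|Z_i|^2\le4r$ and $\Pi^2\preceq\Pi$,

$$
|\mu'-\mu|^2\le\sum_i(1-D_i)|Z_i|^2+|\Pi Z|^2\le4rkt+\alpha^2t\le5rkt .
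$$

Second, no field in $V$ distinguishes it from the data, because $x-\mu'=D(I-\Pi)Z$ is orthogonal to $V$. Thus, for $f\in V$,

$$
\ell(S,f)=\Psi(f)-f\cdot\mu'=\sum_iH(p_i')+\mathcal D(f),\qquad \mathcal D(f)=\sum_iD_{\rm KL}(p_i'\Vert p_{f_i}),
$$

where $H$ denotes entropy.

Bounding the divergence by the chi-square distance and using Eq. (2), we get $\mathcal D(f^0)\le|\mu'-\mu|^2/(\alpha Q)$. On all of $\mathbb R^{rN}$, the function $\mathcal D$ is nonnegative, has gradient $\nabla\Psi(f)-\mu'$, and has Hessian at most $rI$. Evaluating it at $f-\nabla\mathcal D(f)/r$ therefore gives

$$
\mathcal D(f)\ge\frac{|\nabla\Psi(f)-\mu'|^2}{2r}\ge\frac{|\nabla\Psi(f)-\mu|^2}{4r}-\frac{|\mu'-\mu|^2}{2r}.
$$

These bounds give $Y\le Ckt$ on our event.

Since $t$ was arbitrary, $\Pr(Y>y)\le Ck^2\chi'/y$ for all $y>0$. Also $0\le Y\le N(1+\log\alpha^{-1})$, because $\ell\ge0$. Integrating $\min(1,Ck^2\chi'/y)$ over this range gives Eq. (12). ∎

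To finish the proof of Theorem 1, let $f^0$ be the deterministic field that reproduces the one-site marginals. Then $\chi'=\chi$ and $\mathbb E\ell(S,f^0)=N\mathcal L_0$. For any $\theta$, let $V$ be spanned by $f^0$, $b$ and the columns of $W$. Equations (6) and (12) give $N\mathcal L(\theta)\ge N\mathcal L_0-C(K+2)^2\omega(\chi)$. ∎

### 3.3 The logarithm is necessary

Take $N=4^J$ Ising spins, and put $n_j=2^j\sqrt N$ for $0\le j\le J$. Choose $n=n_j$ with probability $2^{-j-1}$, and $n=0$ with the remaining probability. Give the first $n$ spins one common random sign, and let the others be independent fair signs.

For $i\ne i'$ we have $0\le\Gamma_{ii'}\le\sqrt N/\max(i,i')$. The matrix $1/\max(i,i')$ has norm at most $4$ [7], so $\chi\le1+4\sqrt N$.

Take $b=0$ and $W_i=N^{2(J-j)+1}$ for $n_{j-1}<i\le n_j$, with $n_{-1}=0$. In Eq. (7), use $t=\pm N^{-2(J-j)}$ with the common sign if $n=n_j$, and $t=0$ if $n=0$. The field has magnitude at least $N$ on the first $n$ sites and at most $1/N$ elsewhere. Hence $\ell\le(N-n)\log2+O(1)$, and

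$$
Ng_1\ge \mathbb En\,\log2-O(\log^2N)=\tfrac12(J+1)\sqrt N\log2-O(\log^2N).
$$

This is of order $\sqrt N\log N$. The upper bound in Eq. (10) is therefore attained up to a constant for $K=1$.

## 4. Emergent order parameter

Theorem 1 says when a useful shared variable exists. We now ask what it represents.

### 4.1 Every nearly optimal model finds the order

An order parameter should leave no long-range correlation once its value is accounted for. We say that a sequence of ensembles has a *$K_*$-component order parameter* $z\in\mathbb R^{K_*}$, jointly distributed with $S$, if

$$
f^0=b^0+Uz,\qquad\mu=\nabla\Psi(f^0),\qquad\chi_{\rm res}\equiv\|\mathbb E(x-\mu)(x-\mu)^{\mathsf T}\|=o(N).\tag{14}
$$

Here $b^0$ and the ordering patterns $U$ are deterministic, with $U^{\mathsf T}U=NI$. We require $b_i^0$, $U_i$ and $z$ to be uniformly bounded, and $\operatorname{Cov}(z)\succeq cI$. The spins may remain dependent given $z$. None of these objects is supplied to the learner.

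Define the loss of an observer who knows the order, the reconstruction error of a model, and an error scale:

$$
\mathcal L_{\rm ord}=\frac{\mathbb E\ell(S,f^0)}N,\qquad
\mathcal E(\theta)=\frac{\mathbb E|\nabla\Psi(b+W\widehat w)-\mu|^2}{N},\qquad
\varepsilon_N=\frac{\omega(\chi_{\rm res})+\log N}{N}.\tag{15}
$$

Note that $\varepsilon_N\to0$. We call a sequence of models *efficient* if $\mathcal L(\theta)-\mathcal L_{\rm ord}\to0$.

**Theorem 2.** *Assume Eq. (14), and fix $K$.*

*(i) Every $\theta$ satisfies*

$$
\mathcal L(\theta)\ge\mathcal L_{\rm ord}+\frac{\mathcal E(\theta)}{4r}-C\varepsilon_N.\tag{16}
$$

*If $K\ge K_*$, then $|\mathcal L_K-\mathcal L_{\rm ord}|\le C\varepsilon_N$. All asymptotic minimizers are then efficient and have $\mathcal E\to0$.*

*(ii) For efficient models there are $K\times K_*$ matrices $A$ with $W_iA=U_i+o(1)$ at all but $o(N)$ sites. If $K<K_*$, then $\liminf(\mathcal L_K-\mathcal L_{\rm ord})>0$.*

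*(iii) For efficient models, the average of $\Delta_n$ over any interval of at least $cN$ values of $n$ is $\mathcal L_0-\mathcal L_{\rm ord}+o(1)$.*

*Proof.* (i) Apply Lemma 3 to the span of $b^0$, $b$ and the columns of $U$ and $W$, and use Eq. (6). This gives Eq. (16). For $K\ge K_*$, take $b=b^0$, $W=(U,0)$ and $t=(z,0)$ in Eq. (7). This gives $\mathcal L_K\le\mathcal L_{\rm ord}+C(\log N)/N$.

(ii) Draw independent copies $(S^j,z^j)$ for $j=0,\dots,K_*$. Let $X$ have columns $z^j-z^0$, and let $\widehat X$ have columns $\widehat w(S^j)-\widehat w(S^0)$. Expanding the determinant with columns $(1,z^j)$ gives

$$
\mathbb E(\det X)^2=(K_*+1)!\,\det\operatorname{Cov}(z).
$$

As $X$ is bounded, $\|X^{-1}\|\le C$ with probability at least $c$.

Since $\mathcal E\to0$, we can choose such a realization in which, for every copy, the predicted and true means differ by $o(1)$ at all but $o(N)$ sites. The true fields are bounded and $\nabla\psi$ has a continuous inverse, so the fields also differ by $o(1)$ there. Subtracting copy $0$ gives $W_i\widehat X=U_iX+o(1)$. Take $A=\widehat XX^{-1}$.

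If $K<K_*$, some unit vector $v$ has $Av=0$. Then $|Uv|^2=o(N)$, contradicting $U^{\mathsf T}U=NI$. So no subsequence of models is efficient.

(iii) Fix a set $O$, and let $\ell_O$ be the loss summed over $O$. Use Eq. (6) for the sites in $O$, and use $q_S$ as a trial distribution in Eq. (5) for these sites. This gives

$$
\inf_w\ell_O(S,b+Ww)\le-\log p_\theta(S_O)\le-\log p_\theta(S)-\inf_w\ell_{O^c}(S,b+Ww).
$$

Apply Lemma 3 to $O$ on the left and to $O^c$ on the right. For efficient models we obtain $-\mathbb E\log p_\theta(S_O)=\mathbb E\ell_O(S,f^0)+o(N)$, uniformly in $O$. Thus $F_n=n\mathcal L_{\rm ord}+o(N)$, and summing Eq. (9) over the interval proves the claim. ∎

The value $\mathcal L_{\rm ord}$ is an entropy. The field $f^0$ is a bounded combination of $K_*+1$ fixed vectors of length $O(\sqrt N)$, so $\mathbb Ef^0\cdot(x-\mu)=O(\sqrt{N\chi_{\rm res}})$. Therefore

$$
\mathcal L_{\rm ord}=\frac1N\sum_i\mathbb EH(p_{f_i^0})+o(1).\tag{17}
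$$

The condition on $\operatorname{Cov}(z)$ was used only in (ii). If $P$ pools finitely many temperatures with fixed positive weights, Eq. (16) therefore holds at each of them. A model that is efficient for the pool is then efficient at each temperature, and (iii) applies to each separately.

The examples below involve the function

$$
\mathcal I(m)=\frac{1+m}2\log(1+m)+\frac{1-m}2\log(1-m),\qquad \frac{m^2}2\le\mathcal I(m)\le m^2\log2 .
$$

### 4.2 Ising ferromagnets and antiferromagnets

Consider the nearest-neighbor ferromagnet on a torus of side $L$ in dimension $d\ge2$. Let $m_{\rm F}=N^{-1}\sum_is_i$, and let $m_*(T)$ be the spontaneous magnetization. We use three known facts.

1. The value $m_*$ is positive for $T<T_c$, zero for $T\ge T_c$, and continuous at $T_c$ [8, 9].
2. By Griffiths' inequalities, the correlation of $p$ spins at the centers of separated boxes of radius $n$ is at most $(\langle s_0\rangle_n^+)^p$. Here $\langle s_0\rangle_n^+\to m_*$ is the magnetization at the center of a box with plus boundary condition.
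3. For $T<T_c$, the random-cluster model in a free box has a cluster of density at least $m_*-o(1)$, with probability tending to one [10].

Torus correlations dominate those of the free box, so fact 3 gives $\langle m_{\rm F}^2\rangle\ge m_*^2-o(1)$. Fact 2 gives $\langle m_{\rm F}^4\rangle\le m_*^4+o(1)$, and $\langle s_0s_j\rangle\le m_*^2+o(1)$ for all but $o(N)$ sites $j$. It follows that $|m_{\rm F}|\to m_*$ in mean square, and that

$$
\sum_j\big|\langle s_0s_j\rangle-\langle m_{\rm F}^2\rangle\big|=o(N).
$$

By translation invariance, this sum bounds the norm of the second-moment matrix of $(s_i-m_{\rm F})_i$. Hence Eq. (14) holds with $b^0=0$, $U_i=1$ and $\tanh z=m_*\operatorname{sgn}m_{\rm F}$, ties being broken by a fair coin. For the antiferromagnet with even $L$, reversing one sublattice gives the same result with staggered $U$.

Now pool any finite set of temperatures, at least one of them below $T_c$. In every asymptotically optimal scalar model, the weights follow the ordering pattern, up to a common factor, at all but $o(N)$ sites. The predictions $\tanh(b_i+W_i\widehat w)$ reproduce the order parameter with no fitted map. The masked gain at temperature $T$, averaged as in (iii), converges to

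$$
\Delta(T)=\mathcal I\big(m_*(T)\big).\tag{18}
$$

This is positive exactly for $T<T_c$. At a single temperature, $\chi=N\langle m_{\rm F}^2\rangle$, and $\mathcal I(m)\sim m^2/2$ for small $m$. So the coefficient $1/2$ of $\chi$ in Eq. (1) is optimal.

In two dimensions, $m_*=(1-\sinh^{-4}(2/T))^{1/8}$ [8]. Equation (18) gives $0.653$ at $T=1.5$, where Ref. [1] measured $0.651$ for $L=32$.

Theorem 1 also applies at the planar critical point. There $\langle s_0\rangle_n^+\asymp n^{-1/8}$, and well-separated spins in the bulk of a free box have correlation of order $L^{-1/4}$ [11]. The same comparisons give $\chi\asymp L^{7/4}$, so for fixed $K\geq1$

$$
cL^{7/4}\le Ng_K\le CL^{7/4}\log L\qquad(T=T_c,\ L\text{ large}).\tag{19}
$$

The CPC free energy thus carries the critical exponent $\gamma/\nu=7/4$.

### 4.3 Competing stripes

For the square-lattice model with $J_1=J_2=1$ of Ref. [1], write the energy as a sum over plaquettes, giving each edge weight $1/2$. The four striped plaquettes have energy $-2$, and all others have energy at least $0$. A striped plaquette determines any striped plaquette that shares an edge with it. For even $L$ there are thus four ground states, related by symmetry, and the Peierls condition holds.

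Pirogov–Sinai theory on the torus [12] then provides $T_0>0$ with the following property. For $0<T<T_0$, the Gibbs measure is an equal mixture of four measures, up to $o(1)$ in total variation. In each of them the one-point functions converge to those of a pure phase, and connected correlations decay with distance uniformly in $L$.

Each phase keeps the symmetries of its ground state. Its mean is therefore $\pm m_0u_x$ or $\pm m_0u_y$, where $u_x,u_y$ are the two stripe patterns and $0<m_0<1$. Equation (14) holds with $b^0=0$, $U=(u_x,u_y)$ and $z\in\{\pm e_1,\pm e_2\}\operatorname{artanh}m_0$.

By Theorem 2, $K=2$ recovers both patterns, with gain $\mathcal I(m_0)+o(1)$. The choice $K=1$ loses an extensive amount of likelihood, and no fixed $K>2$ gains an extensive amount more.

### 4.4 The replica overlap

For the Sherrington–Kirkpatrick model, one sample consists of fresh couplings $J_{ij}\sim\mathcal N(0,1/N)$ and two independent Gibbs replicas $u,v$. Site $i$ observes only $(u_i,v_i)$. Let $q_{12}=N^{-1}\sum_iu_iv_i$.

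The law of a sample is invariant under site permutations, under $v\to-v$, and under reversing both spins at one site. Consequently the vector $(u_i,\,v_i,\,u_iv_i-q_{12})_i$ has a block-diagonal second-moment matrix. The first two blocks are identities. The third is permutation invariant, with zero row sums and trace at most $N$. The whole matrix thus has norm at most $2$.

To obtain bounded fields, we check that $|q_{12}|$ stays away from $1$. Except with exponentially small probability, $\|J\|\le3$, so every energy is at most $3N/2$ in magnitude. In the Gibbs variational principle, use the trial measure that flips each spin of a given configuration independently with probability $p$. This multiplies the mean energy by $(1-2p)^2$. The Gibbs weight of that configuration is therefore at most

$$
\exp\big[N(6p/T-H_2(p))\big]\le e^{-cN}
$$

for small fixed $p$, where $H_2$ is the binary entropy. Given $u$, at most $2e^{NH_2(\delta/2)}$ configurations $v$ have $|q_{12}|>1-\delta$. For small $\delta$, this event is exponentially unlikely.

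Take $b^0=0$ and $U_i=(0,0,1)^{\mathsf T}$, and let $\tanh z$ be $q_{12}$ clipped to $[-1+\delta,1-\delta]$. Then $\chi_{\rm res}=O(1)$. Direct evaluation gives $\mathcal L_{\rm ord}=\log4-\mathbb E\,\mathcal I(q_{12})$, up to an exponentially small term. For fixed $K\geq1$ and every $T>0$, Theorem 2 yields

$$
g_K=\mathbb E\,\mathcal I(q_{12})+O\Big(\frac{\log N}N\Big).\tag{20}
$$

It is known that $\mathbb Eq_{12}^2$ converges to the second moment of the Parisi measure, which is positive exactly for $T<1$ [13]. The gain is therefore extensive precisely in the glass phase. There, every efficient scalar model selects the product $u_iv_i$ and reconstructs $q_{12}$.

## 5. Learning by communication between atoms

We now ask whether the agents reach the optimum from random weights. They observe $M$ independent configurations $S^a$, and a bar denotes the average over these. The training objective of Ref. [1] is

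$$
\mathcal J(\theta)=-\sum_a\log p_\theta(S^a)+\frac{\lambda_W}2\|W\|_F^2+\frac{\lambda_b}2|b|^2,
$$

with fixed $\lambda_W,\lambda_b>0$.

### 5.1 A relay between neighbors

Start from $b=0$ and $W^{(0)}=\sigma\,\Xi/\sqrt N$, where $\Xi$ has independent standard Gaussian entries. Choose a path of neighboring sites that visits each site once.

**Step (a).** For each configuration, a message starts at zero and travels along the path. Site $i$ adds $W_i^{(0)\mathsf T}x_i^a$ to it.

**Step (b).** The final value $h_a=W^{(0)\mathsf T}x^a$ travels back. Each site adopts the distribution $q_a=\mathcal N(h_a,I)$ for the shared variable.

**Step (c).** Each site performs its own M-step. With $\tilde w=(1,w)$ and $\widehat w_a=\mathbb E_{q_a}w$, it chooses $\vartheta=(b_i,W_i)$ to minimize

$$
\overline{\mathbb E_{q_a}\psi(\vartheta\tilde w)}-\vartheta\cdot\tau_i+\frac{\lambda_b|b_i|^2+\lambda_W\|W_i\|_F^2}{2M},\qquad \tau_i=\big(\overline{x_i},\ \overline{x_i\widehat w^{\mathsf T}}\big).\tag{21}
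$$

The epoch uses $2(N-1)$ messages per configuration, each of $K$ numbers. It needs no globally stored variable and no selection among runs. Call its result $\theta^{(1)}$.

**Theorem 3.** *Assume Eq. (14) with $b^0=0$ and $\mathbb Ex=0$. Suppose also that $\mu=Uy$ for a random vector $y$ with $\Sigma=\mathbb Eyy^{\mathsf T}\succeq cI$. Fix $K\ge K_*$. Let $N,M\to\infty$ and $\sigma\to0$, with $\sigma^2\min(M,N)\to\infty$. Then, in probability,*

$$
\mathcal L(\theta^{(1)})-\mathcal L_{\rm ord}\to0,\qquad
\frac{\mathcal J(\theta^{(1)})-\min\mathcal J}{MN}\to0,\qquad
\min_A\frac{\|W^{(1)}A-U\|_F}{\sqrt N}\to0 .
$$

*The same holds for one epoch of ordinary expectation–maximization (EM), in which $q_a$ is the exact posterior.*

All three examples of Sec. 4 satisfy the hypotheses in the ordered regimes treated there. The number of samples may grow arbitrarily slowly with $N$. The first limit concerns the true distribution, so the conclusions of Theorem 2 hold on unseen configurations.

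### 5.2 Why one epoch suffices

We first linearize the M-step. Norms of single-site blocks are Euclidean.

**Lemma 4.** *Suppose that, under the average of the $q_a$, $\mathbb E|w|^3\le C$ and $\|\mathbb E\tilde w\tilde w^{\mathsf T}-I\|\le\delta$. Suppose also that $0\le\lambda_b/M,\lambda_W/M\le\delta$. There is $c_0>0$ such that, for $\delta,|\tau_i|\le c_0$, the minimizer of Eq. (21) is*

$$
\vartheta=\tau_i+O\big(\delta|\tau_i|+|\tau_i|^2\big).\tag{22}
$$

*Proof.* The objective is strictly convex, with gradient $\vartheta-\tau_i+O(\delta|\vartheta|+|\vartheta|^2)$. If $\tau_i=0$, its minimizer is zero. Otherwise the gradient points outward on the sphere $|\vartheta|=2|\tau_i|$ when $c_0$ is small. The minimizer lies inside this sphere, and stationarity gives Eq. (22). ∎

*Proof of Theorem 3.* We write $O_P$ and $o_P$ for bounds in probability.

*Inference.* Both versions of the epoch have

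$$
q_a(w)\propto\exp\big[-|w|^2/2+h_a\cdot w-\Lambda(w)\big],
$$

with $\Lambda=0$ or $\Lambda(w)=\Psi(W^{(0)}w)$. In both cases $w\cdot\nabla\Lambda\ge0$ and $|\nabla\Lambda|\le\kappa|w|$, where $\kappa=r\|W^{(0)}\|^2=O_P(\sigma^2)$. Integration by parts under $q_a$ gives

$$
\begin{aligned}
\widehat w_a&=h_a-\mathbb E\nabla\Lambda,\\
\mathbb Eww^{\mathsf T}&=I+\widehat w_ah_a^{\mathsf T}-\mathbb E\,w\nabla\Lambda^{\mathsf T},\\
\mathbb E|w|^4&\le(K+2)\,\mathbb E|w|^2+|h_a|\,\mathbb E|w|^3 .
\end{aligned}\tag{23}
$$

The last line implies $\mathbb E|w|^4\le C(1+|h_a|^4)$. Given the data, $h_a\sim\mathcal N(0,r\sigma^2I)$, so $\overline{|h|^4}=O_P(\sigma^4)$. It follows that $\overline{|\widehat w|}=O_P(\sigma)$ and $\overline{|\widehat w-h|}=O_P(\sigma^2)$. The moment hypotheses of Lemma 4 hold with probability tending to one, with $\delta=O_P(\sigma)$.

*Learning.* At sites with $|\overline{x_i}|\le c_0/2$, Lemma 4 gives

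$$
|\theta_i^{(1)}-\tau_i|\le O_P(\sigma^2)+C|\overline{x_i}|^2
$$

uniformly in $i$, and $\mathbb E|\overline{x_i}|^4=O(M^{-2})$. By Hoeffding's inequality, the expected number of other sites is at most $2rNe^{-cM}$. At those sites, comparison with $\vartheta=0$ in Eq. (21) gives $|\theta_i^{(1)}|^2\le CM$, since the loss is nonnegative. As $1/M=o(\sigma^2)$, we obtain

$$
\|\theta^{(1)}-\tau\|_F=O_P(\sigma^2\sqrt N).\tag{24}
$$

In particular, $|b^{(1)}|=o_P(\sqrt N)$ and $W^{(1)}=\widehat\Gamma W^{(0)}+O_P(\sigma^2\sqrt N)$, where $\widehat\Gamma=\overline{xx^{\mathsf T}}$.

*The pattern.* Write $x=Uy+Z$, and note that $|y|^2\le r$. We have

$$
\mathbb E\|\widehat\Gamma-\Gamma\|_F^2\le\frac{r^2N^2}M,\qquad
\|\mathbb EZZ^{\mathsf T}\|_F^2\le4rN\chi_{\rm res},\qquad
\|\mathbb E[Zy^{\mathsf T}]U^{\mathsf T}\|_F^2\le rN\chi_{\rm res}.
$$

Thus $\|\widehat\Gamma-U\Sigma U^{\mathsf T}\|_F=o_P(N)$. Multiplying by the independent Gaussian matrix $\Xi$ preserves this order. Therefore

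$$
W^{(1)}=\sigma\,U\Sigma G+o_P(\sigma\sqrt N),\qquad G=U^{\mathsf T}\Xi/\sqrt N .\tag{25}
$$

The matrix $G$ is standard Gaussian of size $K_*\times K$, so it has a right inverse $G^+=O_P(1)$. With $A=G^+\Sigma^{-1}/\sigma$, we get $\|W^{(1)}A-U\|_F=o_P(\sqrt N)$.

*The free energy.* Use $t=Az$ in Eq. (7). Uniformly in $z$, we have $|t|^2=O_P(\sigma^{-2})=o_P(N)$ and $|b^{(1)}+W^{(1)}t-f^0|=o_P(\sqrt N)$. The loss is $2\sqrt{rN}$-Lipschitz in the field. Hence

$$
-\log p_{\theta^{(1)}}(S)\le\ell(S,f^0)+o_P(N)
$$

uniformly in $(S,z)$. Averaging over the true distribution and using Eq. (16) proves the first limit.

Averaging over the training set gives $\mathcal J(\theta^{(1)})/(MN)\le\mathcal L_{\rm ord}+o_P(1)$, the regularization being negligible. For the matching lower bound, apply Eq. (16) to the empirical distribution of $(S^a,z^a)$. Its residual susceptibility is at most $\chi_{\rm res}+O_P(N/\sqrt M)$, by the Frobenius estimate used for $\widehat\Gamma$. Its value of $\mathcal L_{\rm ord}$ differs from the true one by $O_P(M^{-1/2})$. So $\min\mathcal J/(MN)\ge\mathcal L_{\rm ord}-o_P(1)$. ∎

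Further EM epochs cannot increase $\mathcal J$. By the last step of the proof, all later iterates reconstruct the order on the training set, as does the global minimizer.

### 5.3 The threshold of the naming game

Ref. [1] uses a different rule, derived from the Metropolis–Hastings naming game [3]. Take Ising spins and $K=1$, and let $L_i(w)$ be the probability that site $i$ assigns to its spin. A uniformly chosen speaker $k$ proposes $v$ with density $g_k\propto p_0L_k$. Its $n$ neighbors jointly accept with probability

$$
A_k(w,v)=\prod_{j\sim k}\min\big(1,L_j(v)/L_j(w)\big).
$$

We analyze the ideal form of this scheme. The game runs to stationarity, the data are unlimited, and the M-step is exact and unregularized.

**Theorem 4.** *Let the communication graph be $n$-regular, and let $\mathbb Es_i=0$ for all $i$. For small $\epsilon=\max_i(|b_i|+|W_i|)$, one epoch produces*

$$
b_i'=O(\epsilon^2),\qquad W_i'=\frac{n+1}{N}\sum_j\Gamma_{ij}W_j+O(\epsilon^2),\tag{26}
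$$

*with constants depending only on $n$.*

*Proof.* Fix $S$. The kernel $\mathsf K_k$ of speaker $k$ is reversible for $\pi_k\propto p_0L_k\prod_{j\sim k}L_j$. Since $A_k(w,v)\ge\prod_{j\sim k}L_j(v)$, the averaged kernel satisfies Doeblin's condition and has a unique stationary law $q$. Its acceptance probability is at least $c$, and $g_k\le Cp_0$. Balancing inflow and outflow gives $q\le Cp_0$.

Let $\mathsf K_0$ resample from $p_0$, and put $\|\nu\|_p=\int(1+|w|)^p\,|\nu|(dw)$. We have $|g_k-p_0|\le C\epsilon(1+|v|)p_0$ and $1-A_k\le C\epsilon|v-w|$. These bounds imply

$$
\|\nu(\mathsf K_k-\mathsf K_0)\|_p\le C_p\,\epsilon\,\|\nu\|_{p+1}.
$$

Hence $q-p_0=N^{-1}\sum_kq(\mathsf K_k-\mathsf K_0)$ is $O(\epsilon)$ in each of these norms. So is $\pi_k-p_0$, directly from its definition. Because $q-\pi_k$ has total mass zero,

$$
q-\frac1N\sum_k\pi_k=\frac1N\sum_k(q-\pi_k)(\mathsf K_k-\mathsf K_0)=O(\epsilon^2).
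$$

The mean of $\pi_k$ is $W_ks_k+\sum_{j\sim k}W_js_j+O(\epsilon^2)$. Each site occurs in $n+1$ such sums, so

$$
\mathbb E_qw=\frac{n+1}N\sum_jW_js_j+O(\epsilon^2).
$$

Lemma 4, with $\delta=O(\epsilon)$ and $\tau_i=(0,\mathbb E[s_i\,\mathbb E_qw])$, now gives Eq. (26). ∎

For the ferromagnet, $\Gamma$ has nonnegative entries and row sums $N\langle m_{\rm F}^2\rangle$. If $(n+1)\langle m_{\rm F}^2\rangle>1$, small uniform weights are amplified. If $(n+1)\langle m_{\rm F}^2\rangle\le1-c$, all parameters with $\epsilon$ below a constant independent of $N$ decay geometrically to zero.

With four listeners, the threshold is therefore $\langle m_{\rm F}^2\rangle=1/5$. Started from small weights, the game loses the order throughout an interval of temperatures below $T_c$. It also loses it, for large $N$, whenever less than a fifth of the pooled data is ordered. No fixed number of listeners removes the threshold, whereas the relay succeeds at every $T<T_c$.

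## 6. Conclusion and discussion

We have shown that the predictive gain of CPC is governed by the susceptibility. Every nearly optimal model with enough components reconstructs a finite-component order, and too few components carry an extensive cost. In the three examples of Ref. [1], one exchange along a path of neighbors reaches the optimum to leading order.

We now place these results among related approaches.

- *Learning order parameters.* The closest work is Ref. [1], which introduced the model, the examples and the four-neighbor game. Its evidence is numerical, as in the earlier studies with principal components and autoencoders [14]. A later paper explains the shared variable through the exact mixture representation of the Curie–Weiss model [15]. Our theorems need no such representation.

- *Capacity of latent models.* Biroli, Welling and Vitelli [16] ask when a variational autoencoder can reproduce a full equilibrium distribution, and find an obstruction for the planar Ising model near criticality. Theorem 2 shows that recovering the order does not require reproducing the full distribution.

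- *Correlation and reconstruction.* Explaining correlations by a latent factor, and approximating a measure by mixtures of products, are established themes [17]. Galicza and Pete [18] relate large susceptibility to reconstruction of the magnetization from a sparse set of spins. Theorem 1 gives two-sided bounds on the CPC objective itself.

- *Factor analysis.* The idea that latent factors survive weak residual dependence is classical [19]. Likelihood theory for logistic factor models [20], and nonasymptotic likelihood-ratio bounds for logistic regression [21], concern conditionally independent responses. Lemma 3 allows arbitrary dependence and unbounded fitted parameters, and uses only a second moment.

- *Learning dynamics.* EM for linear latent models is known to act as a power iteration [22], and one multiplication by a random matrix is known to reveal a dominant subspace [23]. Theorem 3 uses both ideas, and adds the conclusion that the nonlinear free energy is then globally minimal to leading order.

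The results have limits. We have not determined the finite-size shape of the Landau potential of Ref. [1], nor the best dependence on $K$ in Eq. (10). The stripe patterns are identified only at low temperature, although Theorem 1 applies at every temperature. Theorem 3 requires small initial weights and independent samples.

Finally, Theorem 1 constrains the extension to topological order suggested in Ref. [1]. In Ising gauge theory, gauge invariance makes distinct link variables uncorrelated, so $\chi=1$. Agents that observe single links gain only $O(\log N)$ in total, in either phase. For agents of this kind to detect a phase through an extensive gain, their observations must themselves have long-range correlations.
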